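\documentclass[11pt,reqno]{article}
\usepackage{latexsym, amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ybb}{\mathbb{Y}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\Gg}{\gamma}
\newcommand{\Gvf}{\varphi}
\newcommand{\Gl}{\lambda}
\newcommand{\Gs}{\sigma}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{width}
\def\ol{\overline}

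\numberwithin{equation}{section}

\begin{document}

\title{Geometric characterization of thin domains whose Neumann--Poincar\'e spectra fill the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ando, Kang and Miyanishi proved that the Neumann--Poincar\'e spectra of longer and longer rectangles are dense in $[-1/2,1/2]$, and asked which families of domains share this property. We answer the question for convex domains in every dimension, with the optimal rate: the Hausdorff distance between the spectrum and $[-1/2,1/2]$ is comparable to an elementary measure of thinness, which in the plane amounts to the width divided by the diameter. We also answer it for planar Lipschitz Jordan domains of bounded cyclic variation: the spectra are dense if and only if the Ahlfors constants of the boundaries are unbounded. Density persists if the cyclic variation is of smaller order than the logarithm of the Ahlfors constant, and slightly corrugated rectangles show that this threshold is sharp.
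\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P05 (primary), 31B10, 30C62, 52A20 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, spectrum, thin domain, convex domain, quasicircle, spectral gap}

\section{Introduction and statements of results}

Let $\GO\subset\Rbb^n$, $n\ge2$, be a bounded Lipschitz domain with outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\beq
\Kcal_{\p\GO}[f](z)=\mbox{p.v.}\,\frac{1}{\omega_n}\int_{\p\GO}\frac{\langle\zeta-z,\nu_\zeta\rangle}{|z-\zeta|^n}f(\zeta)\,dS(\zeta),\quad z\in\p\GO,
\eeq
where $\omega_n$ is the area of the unit sphere. It is self-adjoint on $H^{1/2}(\p\GO)$ for a suitable inner product \cite{KPS}. Its spectrum $\Gs(\Kcal_{\p\GO})$ on that space lies in $[-1/2,1/2]$, contains $1/2$, and is invariant under similarities.

Motivated by the computations in \cite{HKL}, Ando, Kang and Miyanishi \cite{AKM} considered planar domains $\GO_j$ bounded by the segments $[-R_j,R_j]\times\{\pm1\}$ and two ends of fixed shape. They proved that
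\beq\label{fill}
\ol{\cup_{j=1}^\infty\Gs(\Kcal_{\p\GO_j})}=[-1/2,1/2]
\eeq
if $R_j\to\infty$, observed the same for thin ellipses, and asked for a geometric characterization of the families satisfying \eqref{fill}.

The property has been established for several other special families: oblate ellipsoids and flat plates in $\Rbb^3$ \cite{AKLM}, thin shells between level curves of a conformal map \cite{CLS}, and bowties with nearly touching wings \cite{BDTZ}. Recently, Jung \cite{Jung} showed that a planar cusp produces the whole interval as spectrum, because a strip is one of its blow-up limits. Goffeng, Helsing and Sundqvist \cite{GHS} used short chords to bound from below the number of negative eigenvalues of convex domains in $\Rbb^3$. In this paper we give necessary and sufficient conditions for \eqref{fill} in two large classes of domains. They follow from estimates, valid for each individual domain, of the Hausdorff distance between the spectrum and the interval,
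$$
\Gd(\GO):=\max_{|\Gl|\le1/2}\dist\big(\Gl,\Gs(\Kcal_{\p\GO})\big).
$$

We begin with convex domains. By a disc we mean a ball in a hyperplane, so a segment if $n=2$. For a disc $D\subset\ol\GO$, let $r(D)$ be its radius, and let $\ell(D)$ be the length of the chord of $\ol\GO$ which passes through the center of $D$ perpendicularly to $D$. The {\sl thinness} of $\GO$ is
$$
\tau(\GO):=\inf_{D\subset\ol\GO}\frac{\ell(D)}{r(D)}.
$$
In the plane it is comparable to the reciprocal of the aspect ratio:
\beq\label{aspect}
\frac23\,\frac{\wid\GO}{\diam\GO}\le\tau(\GO)\le4\,\frac{\wid\GO}{\diam\GO}.
\eeq

Our first main result is the following.

\begin{theorem}\label{thm:convex}
There are positive constants $c_n$ and $C_n$ such that every bounded convex domain $\GO\subset\Rbb^n$ satisfies
\beq\label{convex}
c_n\tau(\GO)\le\frac12+\min\Gs(\Kcal_{\p\GO})\le\Gd(\GO)\le C_n\tau(\GO).
\eeq
In particular, a sequence of bounded convex domains satisfies \eqref{fill} if and only if $\inf_j\tau(\GO_j)=0$.
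\end{theorem}

Thus $\Gd(\GO)$ is of exact order $1/R$ for every planar convex domain of aspect ratio $R$, with no assumption on smoothness or shape. The upper bound is local (Proposition \ref{prop:channel}). It also gives the rate $1/R_j$ for the domains of \cite{AKM}, whatever their ends. For triangles, the extreme points of the spectrum are known exactly \cite{Werner}.

Next, let $\GO$ be a planar Lipschitz Jordan domain. Its {\sl Ahlfors constant} and its {\sl cyclic variation} are
$$
A(\GO):=\sup_{z_1\ne z_2\in\p\GO}\frac{\min(\diam\Gamma_1,\diam\Gamma_2)}{|z_1-z_2|},\qquad
V(\GO):=\sup_{z\in\p\GO}\int_{\p\GO}|d_\zeta\arg(\zeta-z)|,
$$
where $\Gamma_1,\Gamma_2$ are the two arcs of $\p\GO$ joining $z_1$ and $z_2$. The first is large when the domain or its complement has a narrow part. The second is $2\pi$ times the supremum of the $L^1$ norms of the kernel of $\Kcal_{\p\GO}$, and is the basic quantity in the theory of the NP operator on continuous functions \cite{Kral}. The integral in its definition is $\pi$ times the mean number of other boundary points on a line through $z$. So $V$ is bounded for convex domains, for polygons with a bounded number of sides, and for algebraic boundaries of bounded degree.

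\begin{theorem}\label{thm:jordan}
There is an absolute constant $C$ such that every planar Lipschitz Jordan domain satisfies
\beq\label{jordan}
\Gd(\GO)\le C\left(\frac{V(\GO)}{1+\log A(\GO)}\right)^{1/3}.
\eeq
A sequence of such domains with $\sup_jV(\GO_j)<\infty$ satisfies \eqref{fill} if and only if $\sup_jA(\GO_j)=\infty$.
\end{theorem}

The necessity of the last condition is classical \cite{Ahl1,Ahl2}. What is new is that, in this class, the spectra cannot approach $-1/2$ without filling the whole interval.

The same method applies to flat domains of any shape. We write points of $\Rbb^n$ as $z=(x,y)$ with $x\in\Rbb^{n-1}$ and $y\in\Rbb$.

\begin{theorem}\label{thm:flat}
Let $\GO\subset\Rbb^n$ be a bounded Lipschitz domain, let $\GO'$ be its projection to $\Rbb^{n-1}$, and let $\nu'$ be the $x$-component of $\nu$. Then
\beq\label{flat}
\Gd(\GO)\le C_n\left(\frac1{|\GO'|}\int_{\p\GO}|\nu'|\,dS\right)^{1/3}.
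\eeq
In particular, the domains $\GO_R=\{(Rx,y):(x,y)\in\GO\}$ satisfy $\Gd(\GO_R)=O(R^{-1/3})$ as $R\to\infty$.
\end{theorem}

This confirms, for every Lipschitz shape, the expectation in \cite{AKLM} that flattened domains satisfy \eqref{fill}. On the other hand, a large aspect ratio alone does not suffice.

\begin{theorem}\label{thm:gap}
For every sufficiently small $\eta>0$, the planar domains
$$
D_j:=\{(x,y):|x|<4\pi j,\ |y|<1+\eta\cos(x/2)\}
$$
have a subsequence whose NP spectra all avoid a fixed nonempty open subinterval of $(1/4,1/2)$. Moreover, $A(D_j)\ge j$, and $V(D_j)\le C\eta\log A(D_j)$ for large $j$, where $C$ is an absolute constant.
\end{theorem}

By \eqref{jordan}, the condition $V(\GO_j)=o(\log A(\GO_j))$ implies \eqref{fill}. Theorem \ref{thm:gap} shows that it cannot be weakened to $V(\GO_j)\le\Ge\log A(\GO_j)$ for any $\Ge>0$.

As in \cite{AKM}, the upper bounds come from wave packets guided by a layer. We work with gradient fields, as in \cite{BT,Jung}, rather than with boundary densities. Two further ingredients give the optimal rate: a weighted estimate of the error, which is effective up to the end points $\pm1/2$, and a construction of the packets which needs only Lipschitz regularity of the thickness.

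Section \ref{sec2} contains these tools. Theorem \ref{thm:convex} is proved in section \ref{sec3}, Theorems \ref{thm:jordan} and \ref{thm:flat} in section \ref{sec4}, and Theorem \ref{thm:gap} in section \ref{sec5}. The final discussions contain the proof of \eqref{aspect} and some open questions. We put $m=n-1$, and $\|\cdot\|$ denotes an $L^2$ norm. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $n$ unless stated otherwise, and $a\sim b$ means $a\lesssim b\lesssim a$.

\section{Layered media and construction of test functions}\label{sec2}

Let $\Gcal\subset L^2(\Rbb^n;\Cbb^n)$ be the space of gradient fields, and let $P$ be the orthogonal projection onto it. Thus $P$ is the Fourier multiplier $\xi\xi^T/|\xi|^2$, and its kernel consists of the divergence-free fields. For a measurable set $\GO$ with characteristic function $\chi_\GO$, put
$$
T_\GO:=P\chi_\GO:\Gcal\to\Gcal.
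$$
This is the self-adjoint operator of Poincar\'e's variational problem \cite{KPS,BT}. We recall its relation to $\Kcal_{\p\GO}$ when $\GO$ is a bounded Lipschitz domain.

The space $\Gcal$ is the orthogonal sum of the closure of $\nabla C_c^\infty(\GO)$, the closure of $\nabla C_c^\infty(\Rbb^n\setminus\ol\GO)$, and the space of gradients of single layer potentials $\Scal[f]$, where $f\in H^{-1/2}(\p\GO)$ has mean zero if $n=2$. The operator $T_\GO$ equals $1$ on the first summand and $0$ on the second. On the third, the jump relations give $T_\GO\nabla\Scal[f]=\nabla\Scal[(\frac12-\Kcal_{\p\GO}^*)f]$. Hence
\beq\label{spectra}
\Gs(T_\GO)=\{1\}\cup\{1/2-\Gl:\Gl\in\Gs(\Kcal_{\p\GO})\},
\eeq
and the essential spectra correspond in the same way inside $(0,1)$. In particular, $0,1\in\Gs(T_\GO)$ and
\beq\label{upper}
\Gd(\GO)\le2\sup\big\{\dist(t,\Gs(T_\GO)):0<t<1,\ t\ne1/2\big\}.
\eeq

For lower bounds, suppose that for every $U$ with $\nabla U\in\Gcal$ there is $u\in H^1(\GO)$ with the same trace on $\p\GO$ such that
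\beq\label{extension}
\int_\GO|\nabla u|^2\le\Lambda\int_{\Rbb^n\setminus\GO}|\nabla U|^2.
\eeq
By the Dirichlet principle, $T_\GO\le\Lambda/(1+\Lambda)$ on the third summand, and so
\beq\label{lower}
\frac12+\min\Gs(\Kcal_{\p\GO})\ge\frac1{1+\Lambda}.
\eeq

We locate the spectrum by means of the following lemma.

\begin{lemma}\label{lem:test}
Let $\GO$ be a bounded Lipschitz domain and $0<t<1$. Put $w=t$ in $\GO$ and $w=1-t$ outside $\GO$. If $\nabla u\in\Gcal$ and $Z\in L^2$ is divergence-free, then the field $X:=(\chi_\GO-t)\nabla u-Z$ satisfies
$$
\dist(t,\Gs(T_\GO))\,\|\nabla u\|\le2\|\sqrt w\,X\|.
$$
\end{lemma}

\proof
Write $T=T_\GO$ and assume $d:=\dist(t,\Gs(T))>0$. Then $d\le\min(t,1-t)$ and $\nabla u=(T-t)^{-1}PX$. The product of $(T-t)^{-1}P\chi_\GO$ with its adjoint is $T(T-t)^{-2}$, whose norm is at most $t/d^2+1/d\le2t/d^2$. In the same way, the square of the norm of $(T-t)^{-1}P(1-\chi_\GO)$ is at most $2(1-t)/d^2$. Hence
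$$
d\,\|\nabla u\|\le\sqrt{2t}\,\|\chi_\GO X\|+\sqrt{2(1-t)}\,\|(1-\chi_\GO)X\|\le2\|\sqrt w\,X\|,
$$
as claimed. \qed

\medskip
We next construct the transversal profiles of the test functions. Let $\Ybb$ be $\Rbb$ or $\Tbb=\Rbb/2\pi\mathbb Z$. Call $E\subset\Ybb$ {\sl admissible} if it is a nonempty finite union of bounded open intervals with disjoint closures, with at least two intervals when $\Ybb=\Tbb$.

\begin{lemma}\label{lem:mode}
Let $E$ be admissible and $t\in(0,1)\setminus\{1/2\}$. Put $\Gg=\chi_E-t$ and $p=t(1-t)$. There are $k>0$ and nonzero real functions $\Gvf,\psi\in H^1(\Ybb)$ such that
\beq\label{system}
\Gg\Gvf'=k\psi,\qquad\psi'=k\Gg\Gvf,
\eeq
and $k\gtrsim\sqrt p$ if $\Ybb=\Tbb$. For any such solution, $\Ecal:=k^2\Gvf^2+\Gvf'^2$ satisfies
\beq\label{energy}
\int_E\Ecal=t\int_\Ybb\Ecal,\qquad\int_\Ybb(k^2\psi^2+\psi'^2)=\int_\Ybb\Gg^2\Ecal=p\int_\Ybb\Ecal.
\eeq
\end{lemma}

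\proof
Since $\Gg\cdot(\chi_E-(1-t))=p$, a solution $(\Gvf,\psi)$ for $t$ gives the solution $(\psi,p\Gvf)$ for $1-t$. So we may assume $t<1/2$.

For a real function $f$ on the finite set $\p E$, let $\Gvf_f\in H^1(\Ybb)$ be its extension satisfying $\Gvf''=k^2\Gvf$ off $\p E$. Let $a_k(f)$ and $b_k(f)$ be the integrals of $k^2\Gvf_f^2+\Gvf_f'^2$ over $E$ and $\Ybb\setminus E$. The extension $\Gvf_f$ minimizes both. The function
$$
t_1(k):=\min_{f\ne0}\frac{a_k(f)}{a_k(f)+b_k(f)}
$$
is continuous. As $k\to\infty$, both $a_k(f)/k$ and $b_k(f)/k$ tend to $\sum f^2$, so $t_1(k)\to1/2$.

If $\Ybb=\Rbb$, the choice $f=1$ gives $a_k\le|E|k^2$ and $b_k\ge2k$. If $\Ybb=\Tbb$, take $f=1$ at the ends of one interval of $E$ and $f=0$ elsewhere. Then $a_k\le2\pi k^2$ and $b_k\ge1/(2\pi)$, so $t_1(k)\le4\pi^2k^2$. In both cases $t_1(k)\to0$ as $k\to0$. Thus $t_1(k)=t$ for some $k$, and $k\gtrsim\sqrt t$ if $\Ybb=\Tbb$.

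For a minimizer, the Euler--Lagrange equation says that $\Gg\Gvf_f'$ is continuous across $\p E$. So $\Gvf=\Gvf_f$ and $\psi=\Gg\Gvf'/k$ solve \eqref{system}. Finally, $\Gg\Ecal=k(\Gvf\psi)'$ has integral zero, and \eqref{energy} follows. \qed

\medskip
For $E=(-1,1)\subset\Rbb$ the solutions are explicit. We have $e^{-2k}=|1-2t|$ and
\beq\label{explicit}
\Gvf(y)=
\begin{cases}
\cosh ky/\cosh k,&|y|\le1,\\
e^{-k(|y|-1)},&|y|\ge1,
\end{cases}
\quad\mbox{or}\quad
\Gvf(y)=
\begin{cases}
\sinh ky/\sinh k,&|y|\le1,\\
\mbox{sgn}(y)\,e^{-k(|y|-1)},&|y|\ge1,
\end{cases}
\eeq
according as $t<1/2$ or $t>1/2$. The number $e^{-2k}$ is the symbol of the Poisson integral used in \cite{AKM}.

The last lemma provides the longitudinal profiles. Its proof uses a Rellich identity, of the kind employed by Kato \cite{Kato} to control the growth of solutions of Helmholtz equations. Let $B_R$ be the ball $|x|<R$ in $\Rbb^m$.

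\begin{lemma}\label{lem:helm}
Let $q$ be a Lipschitz function on $B_R$ with $M^{-1}\le q\le M$ and $|\nabla q|\le M/R$. For every $k\ge1/R$ there is a nonzero $F\in H^2(\Rbb^m)$, compactly supported in $B_R$, such that
\beq\label{helm}
\|\nabla F\|\lesssim k\|F\|,\qquad\|(\Delta+k^2q)F\|\lesssim\frac kR\|F\|.
\eeq
The constants depend only on $m$ and $M$.
\end{lemma}

\proof
By scaling we may assume $R=4M^2$. Then $k\gtrsim1$, and $r|\p_rq|\le q/2$ for $r=|x|\le2$. Let $S$ be the unit sphere of $\Rbb^m$; if $m=1$, the angular derivatives below are absent. Consider the problem
\beq\label{shell}
v_{rr}+r^{-2}\Delta_Sv+k^2qv=0\quad(1<r<2),\qquad v|_{r=1}=1,\qquad(v_r-ikv)|_{r=2}=0.
\eeq
For an $H^2$ solution of the differential equation, put
\begin{align*}
G(r)&=\int_S\big(r|v_r|^2+k^2rq|v|^2-r^{-1}|\nabla_Sv|^2\big),\\
N(r)&=\int_S\big(|v_r|^2+k^2|v|^2+|\nabla_Sv|^2\big).
\end{align*}
The equation shows that the flux $\mbox{Im}\int_Sv_r\ol v$ is independent of $r$, and that
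\beq\label{rellich}
G'(r)=\int_S\big(|v_r|^2+k^2(q+r\p_rq)|v|^2+r^{-2}|\nabla_Sv|^2\big)\sim N(r).
\eeq

Weak solutions of \eqref{shell} belong to $H^2$, and the Fredholm alternative applies. For a solution of the homogeneous problem the flux is zero, so $v=v_r=0$ at $r=2$. Then $G(2)=0\le G(1)$, and $v=0$ by \eqref{rellich}. Hence \eqref{shell} has a solution $v$.

Since $v$ is constant on $r=1$, we have $G(1)\sim N(1)>0$. The boundary condition at $r=2$ and the constancy of the flux give
$$
G(2)\lesssim k^2\int_S|v(2,\cdot)|^2=k\,\mbox{Im}\int_Sv_r\ol v\le N(1).
$$
Together with \eqref{rellich}, this yields
\beq\label{doubling}
\int_1^2N\lesssim G(2)\lesssim G(1)\le G(r)\lesssim N(r),\qquad1\le r\le2.
\eeq

Fix $\eta\in C_c^\infty(1,2)$ equal to $1$ on $[4/3,5/3]$, and let $F=\eta(r)v$. Then
$$
(\Delta+k^2q)F=\eta''v+2\eta'v_r+(m-1)r^{-1}(\eta v)_r,
$$
so $\|(\Delta+k^2q)F\|\lesssim\|\nabla F\|+k\|F\|$ by \eqref{doubling}. Therefore
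$$
\|\nabla F\|^2=-\int\ol F\Delta F\lesssim k^2\|F\|^2+\|\nabla F\|\,\|F\|,
$$
and both estimates in \eqref{helm} follow. \qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec3}

We prove two propositions. The first does not require convexity.

\begin{prop}\label{prop:channel}
Let $\GO$ be a bounded Lipschitz domain such that
$$
\GO\cap(B_R\times\Rbb)=\{(x,y):x\in B_R,\ |y-c(x)|<a(x)\},
$$
where $a$ and $c$ are Lipschitz, $M^{-1}\le a\le M$ and $|\nabla a|+|\nabla c|\le M/R$. Then $\Gd(\GO)\le C/R$, where $C$ depends only on $n$ and $M$.
\end{prop}

\begin{prop}\label{prop:ext}
If $\GO$ is a bounded convex domain with $\tau(\GO)>0$, then \eqref{extension} holds with $\Lambda\lesssim1/\tau(\GO)$.
\end{prop}

Let us deduce the theorem. By John's theorem, $\ol\GO$ contains an ellipsoid and is contained in its dilation by the factor $n$. A central disc perpendicular to the shortest axis shows that
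\beq\label{john}
\tau(\GO)\le2n.
\eeq
So the first inequality in \eqref{convex} follows from Proposition \ref{prop:ext} and \eqref{lower}. The second is obvious.

For the third, let $D\subset\ol\GO$ be a disc. After a similarity, $D=B_r\times\{0\}$ and $\ell(D)=2$. Over $B_r$, the domain is given by $-h_-(x)<y<h_+(x)$, where $h_\pm$ are concave and nonnegative. Any concave $h\ge0$ on $B_r$ satisfies
$$
h(0)/2\le h\le2h(0),\qquad|\nabla h|\le4h(0)/r\qquad\mbox{on }B_{r/2}.
$$
Thus Proposition \ref{prop:channel} applies with $a=(h_++h_-)/2$, $c=(h_+-h_-)/2$, $R=r/2$ and $M=4$. It gives $\Gd(\GO)\lesssim\ell(D)/r(D)$, which proves \eqref{convex}. The last assertion of the theorem is immediate from \eqref{convex}.

\medskip
\noindent{\sl Proof of Proposition \ref{prop:channel}}.
Here constants may depend on $M$. Let $t\in(0,1)\setminus\{1/2\}$ and $e^{-2k}=|1-2t|$. By \eqref{upper}, it suffices to show that $\dist(t,\Gs(T_\GO))\lesssim1/R$. Since $\min(t,1-t)\le k$, we may assume $k\ge1/R$.

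Take $\Gvf$ from \eqref{explicit}, with $\Gg,\psi,p,\Ecal$ as in Lemma \ref{lem:mode}. Take $F$ from Lemma \ref{lem:helm} with $q=a^{-2}$. Define
$$
Y=\frac{y-c(x)}{a(x)},\qquad u=F(x)\Gvf(Y),\qquad Q=\frac{a(x)}k\psi(Y)\nabla F(x).
$$
The field $Z=(\p_yQ,-\mbox{div}_xQ)$ belongs to $L^2$ and is divergence-free. Over $B_R$ we have $\chi_\GO-t=\Gg(Y)$. By \eqref{system}, the horizontal and vertical components of $X=(\chi_\GO-t)\nabla u-Z$ are
$$
k\psi F\,\nabla_xY\qquad\mbox{and}\qquad
\frac{a\psi}k(\Delta+k^2q)F+\frac\psi k\nabla a\cdot\nabla F+a\Gg\Gvf\,\nabla F\cdot\nabla_xY.
$$
Since $|\nabla_xY|\lesssim(1+|Y|)/R$, we obtain from \eqref{helm} that
\beq\label{residual}
\|\sqrt w\,X\|^2\lesssim\frac{\|F\|^2}{R^2}\,I,\qquad I:=\int_\Rbb w\big(\psi^2+(1+|Y|)^2\Gg^2\Ecal\big)\,dY,
\eeq
where $w=t$ for $|Y|<1$ and $w=1-t$ otherwise.

Let $\Ecal_0=\int_\Rbb\Ecal$. The integral of $\Ecal$ over $|Y|>1$ is $2k$, so $\Ecal_0=2k/(1-t)$ by \eqref{energy}. Also $p=(1-e^{-4k})/4\le\min(k,1)$. On $|Y|<1$ we have $\psi^2\le(1-t)^2\Ecal/k^2$. By \eqref{energy}, this region contributes at most $(p^2/k^2+4)\Ecal_0$ to $I$. On $|Y|>1$ we have $|\psi|=te^{-k(|Y|-1)}$ and $\Gg^2\Ecal=2k^2\psi^2$. This region contributes at most a constant times
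$$
(1-t)t^2\,\frac{(1+k)^2}k=\frac{p^2(1+k)^2}{2k^2}\,\Ecal_0\lesssim\Ecal_0.
$$
Hence $I\lesssim\Ecal_0$.

On the other hand, $\|\Gvf'\|^2\ge\Ecal_0/4$. Indeed, for $t<1/2$ we have $\|\Gvf'\|^2\ge k$, and for $t>1/2$ we have $|\Gvf'|\ge k|\Gvf|$ everywhere. So $\|\nabla u\|^2\ge\|\p_yu\|^2\gtrsim\|F\|^2\Ecal_0$. Lemma \ref{lem:test} and \eqref{residual} now give $\dist(t,\Gs(T_\GO))\lesssim1/R$. \qed

\medskip
\noindent{\sl Proof of Proposition \ref{prop:ext}}.
We write $\GO$ as an intersection of finitely many Lipschitz subgraphs, reflect $U$ across each graph, and glue the reflections. Put $\tau=\tau(\GO)$.

Let $s(\nu)=\sup_{z\in\GO}z\cdot\nu$ be the support function and let $\beta=\pi/20$. Fix a finite set $\Ncal$ of unit vectors such that every unit vector makes an angle at most $\beta/2$ with one of them. For $e\in\Ncal$, with $\nu$ ranging over unit vectors, define
\begin{align*}
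\GO_e&=\{z:z\cdot\nu<s(\nu)\mbox{ whenever }\angle(\nu,e)\le\beta\},\\
\rho_e(z)&=\min\{s(\nu)-z\cdot\nu:\angle(\nu,e)\le\beta/2\}.
\end{align*}
The functions $\rho_e$ are $1$-Lipschitz, and $\rho:=\min_e\rho_e$ equals $\dist(\cdot,\p\GO)$ in $\GO$. The set $\GO_e$ contains $\GO$ and is the subgraph of a $1$-Lipschitz function in the direction $e$. Reflection across this graph gives a function $U_e\in H^1_{\rm loc}(\Rbb^n)$ with
\beq\label{reflect}
U_e=U\ \mbox{ outside }\GO_e,\qquad\|\nabla U_e\|^2\lesssim\int_{\Rbb^n\setminus\GO}|\nabla U|^2.
\eeq

In $\GO$, set
$$
\theta_e=\frac{(2-\rho_e/\rho)_+}{\sum_{e'}(2-\rho_{e'}/\rho)_+},\qquad u=\sum_e\theta_eU_e.
$$
The denominator is at least $1$. So $|\nabla\theta_e|\lesssim1/\rho$, and $\theta_e$ vanishes where $\rho_e\ge2\rho$. Since $\sum_e\nabla\theta_e=0$, at each point we may replace $\sum_eU_e\nabla\theta_e$ by $\sum_e(U_e-U_{e'})\nabla\theta_e$, where $\rho_{e'}=\rho$. In view of \eqref{john} and \eqref{reflect}, the required energy bound follows if we prove, for all $e,e'\in\Ncal$, that
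\beq\label{hardy}
\int_\Sigma\frac{|W|^2}{\rho^2}\lesssim\frac1\tau\|\nabla W\|^2,
\eeq
where $W=U_e-U_{e'}$ and $\Sigma=\{z\in\GO:\rho_e\le2\rho,\ \rho_{e'}\le2\rho\}$. Note that $W=0$ outside $\GO_e\cup\GO_{e'}$.

Suppose first that $\angle(e,-e')\ge4\beta$, and let $b=(e+e')/|e+e'|$. Every normal $\nu$ in the definitions of $\GO_e$ and $\GO_{e'}$ satisfies $b\cdot\nu\ge\sin\beta$. So on each line parallel to $b$, the complement of $\GO_e\cup\GO_{e'}$ is a half-line. Its end point is within distance $2\rho(z)/\sin\beta$ of every point $z\in\Sigma$ on that line. The one-dimensional Hardy inequality gives \eqref{hardy}, even without the factor $1/\tau$.

Suppose now that $\angle(e,-e')<4\beta$. Take $e$ as the direction of the $y$-axis. Since $5\beta=\pi/4$, we can write $\GO_e=\{y<h(x)\}$ and $\GO_{e'}=\{y>g(x)\}$, where $h$ is concave, $g$ is convex, and both are $1$-Lipschitz on $\Rbb^m$. Put $H=h-g$.

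Fix $z=(x,y)\in\Sigma$. The supporting hyperplanes which realize $\rho_e(z)$ and $\rho_{e'}(z)$ are the graphs of affine functions $l_+\ge h$ and $l_-\le g$. Their vertical distances from $z$ are at most $3\rho(z)$, and hence
\beq\label{Hrho}
2\rho(z)\le H(x)\le l_+(x)-l_-(x)\le6\rho(z).
\eeq
We claim that
\beq\label{claim}
H(x)\gtrsim\tau r\quad\mbox{whenever $H>0$ on the ball $B(x,r)$}.
\eeq

By \eqref{john}, we may assume that $H(x)/r$ is less than a small absolute constant. On $B(x,r)$ we have $l_-\le g<h\le l_+$. The affine function $l_+-l_-$ is positive there and is at most $3H(x)$ at the center. So it is at most $6H(x)$ on the ball, and its slope is at most $3H(x)/r$. The convex functions $l_+-h$ and $g-l_-$ thus take values in $[0,6H(x)]$, whence
\beq\label{slopes}
|\nabla h-\nabla l_+|,\ |\nabla g-\nabla l_-|\le12H(x)/r\quad\mbox{a.e. on }B(x,r/2).
\eeq

Let $z'$ be a point of the graph of $h$ over $B(x,r/2)$ at which $h$ is differentiable, and let $\nu_0$ be the upward normal there. By \eqref{slopes}, $\angle(\nu_0,e)<\beta$. The convex function $\nu\mapsto s(\nu)-z'\cdot\nu$ on $\Rbb^n$ is therefore nonnegative near $\nu_0$. It vanishes at $\nu_0$, because some constraint defining $\GO_e$ is active at $z'$, and its normal must be $\nu_0$. By convexity it is nonnegative everywhere, which means $z'\in\ol\GO$. The same argument applies to $g$.

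Thus $\ol\GO$ contains the region between the two graphs over $B(x,r/2)$. By \eqref{slopes}, this region contains the disc of radius $r/30$ which is parallel to the graph of $l_+$ and centered at $(x,(h(x)+g(x))/2)$. The chord perpendicular to this disc lies between the graphs of $l_-$ and $l_+$, and makes angles at most $\pi/4$ with their normals. Its length is thus $\lesssim H(x)$, and \eqref{claim} follows.

Let $J(x)=W(x,h(x))$ be the trace of $W$ on the graph of $h$. For $g(x)<y<h(x)$ we have $|W(x,y)|^2\le2|J(x)|^2+2H(x)\int_\Rbb|\p_yW(x,\cdot)|^2$. By \eqref{Hrho},
\beq\label{J}
\int_\Sigma\frac{|W|^2}{\rho^2}\lesssim\int_{\Sigma'}\frac{|J(x)|^2}{H(x)}\,dx+\|\nabla W\|^2,
\eeq
where $\Sigma'$ is the projection of $\Sigma$. Since $W=0$ on $\{h<y<g\}$, the function $J$ vanishes where $H<0$. For $x\in\Sigma'$, the concavity of $H$ and \eqref{claim} show that $\{H<0\}$ contains a half-space at distance $\lesssim H(x)/\tau$ from $x$. Hence
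$$
\frac{|J(x)|^2}{H(x)}\lesssim\frac1\tau\int_{\Rbb^m}\frac{|J(x)-J(x')|^2}{|x-x'|^{m+1}}\,dx'.
$$
We integrate in $x$ and use the trace theorem for the homogeneous $H^{1/2}$ seminorm. With \eqref{J}, this proves \eqref{hardy}.

It remains to check the trace of $u$. Since $U-U_e$ vanishes outside $\GO_e$, Hardy's inequality in the direction $e$ shows that $\theta_e(U-U_e)/\rho\in L^2(\GO)$. Thus $(U-u)/\rho\in L^2(\GO)$, and so $U-u\in H_0^1(\GO)$. \qed

\section{Proofs of Theorems \ref{thm:jordan} and \ref{thm:flat}}\label{sec4}

We use coordinates $(x,y)\in\Rbb^m\times\Ybb$ of one of two kinds. They are either Cartesian, with $\Ybb=\Rbb$, or, if $n=2$, logarithmic polar coordinates $z=z_1+e^{x+iy}$, with $\Ybb=\Tbb$. In the second case the $L^2$ norms of gradients and of rotated gradients can be computed on the cylinder, by conformal invariance. Let $\GO_x\subset\Ybb$ be the slice of $\GO$ at $x$.

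\begin{prop}\label{prop:slice}
Let $\GO$ be a bounded Lipschitz domain. Suppose that $\GO_x$ is admissible, up to a null set, for almost every $x$ in a set $G\subset\Rbb^m$ with $0<|G|<\infty$. If the total variation of $\nabla_x\chi_\GO$ on $\Rbb^m\times\Ybb$ is at most $\Ge|G|$, then $\Gd(\GO)\lesssim\Ge^{1/3}$.
\end{prop}

Theorem \ref{thm:flat} is the Cartesian case with $G=\GO'$. Indeed, $\GO$ has finite perimeter, so almost every nonempty slice is admissible up to a null set, and the total variation of $\nabla_x\chi_\GO$ is $\int_{\p\GO}|\nu'|\,dS$. Passing to $\GO_R$ multiplies this integral by $R^{m-1}$ and $|\GO'|$ by $R^m$.

To prove Theorem \ref{thm:jordan}, write $A=A(\GO)$. We have $V(\GO)\ge\pi$ because $\Kcal_{\p\GO}[1]=1/2$, so we may assume $A>16$. Choose $z_1,z_2\in\p\GO$ such that both arcs joining them have diameter at least $A|z_1-z_2|/2$. Every circle centered at $z_1$ with radius between $|z_1-z_2|$ and $A|z_1-z_2|/4$ meets each arc at least twice.

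Apply the coarea formula to the distance from $z_1$ along $\p\GO$. It shows that almost every such circle meets $\p\GO$ at finitely many points, at each of which $\p\GO$ has a tangent transversal to the circle. At these points the circle passes between $\GO$ and its exterior. So in logarithmic polar coordinates, $\GO_x$ is admissible for almost every $x$ in an interval of length $\log(A/4)$. The total variation of $\p_x\chi_\GO$ is $\int_{\p\GO}|d\arg(\zeta-z_1)|\le V(\GO)$. Proposition \ref{prop:slice} gives \eqref{jordan}, and hence the sufficiency of $\sup_jA(\GO_j)=\infty$.

For the necessity, we use two theorems of Ahlfors. A Jordan curve with Ahlfors constant at most $A$ admits a $\Lambda$-quasiconformal reflection, where $\Lambda$ depends only on $A$ \cite{Ahl2}. Such a reflection changes Dirichlet integrals by a factor at most $\Lambda$, so that \eqref{lower} holds \cite{Ahl1}. Thus the spectra stay away from $-1/2$ if the constants $A(\GO_j)$ are bounded.

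\medskip
\noindent{\sl Proof of Proposition \ref{prop:slice}}.
Let $\mu$ be the projection of the measure $|\nabla_x\chi_\GO|$ to $\Rbb^m$. By the weak type estimate for the maximal function, the points $x_0\in G$ such that
$$
\mu(B(x_0,\rho))\lesssim\Ge\rho^m\quad\mbox{for all }\rho>0
$$
form a set of positive measure. Choose one for which $E:=\GO_{x_0}$ is admissible and which is a Lebesgue point of the $L^1(\Ybb)$-valued function $f(x)=\chi_\GO(x,\cdot)$. By the Poincar\'e inequality in $x$, integrated over $y$, the mean oscillation of $f$ on $B(x_0,\rho)$ is $\lesssim\Ge\rho$. Summing over the radii $2^{-i}\rho$, we obtain
\beq\label{mismatch}
\int_{B(x_0,\rho)\times\Ybb}|\chi_\GO(x,y)-\chi_E(y)|\,dx\,dy\lesssim\Ge\rho^{m+1}\quad\mbox{for all }\rho>0.
\eeq

Let $t\in(0,1)\setminus\{1/2\}$ and $p=t(1-t)$. By \eqref{upper}, we need $\dist(t,\Gs(T_\GO))\lesssim\Ge^{1/3}$. Since $0,1\in\Gs(T_\GO)$, we may assume $p\ge\Ge^{1/3}$. Take $k,\Gvf,\psi$ from Lemma \ref{lem:mode}, normalized by $\int\Ecal=1$. Put $K=k$ if $\Ybb=\Rbb$, and $K=1+k$ if $\Ybb=\Tbb$. Every real $\phi\in H^1(\Ybb)$ satisfies $\sup k^2\phi^2\lesssim K\int(k^2\phi^2+\phi'^2)$. So $k^2\Gvf^2\lesssim K$ and $k^2\psi^2\lesssim pK$ by \eqref{energy}. As $p\le|\Gg|\le1$, it follows that
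\beq\label{pointwise}
|\Gg|\Ecal=|\Gg|k^2\Gvf^2+k^2\psi^2/|\Gg|\lesssim K.
\eeq

Let $\rho=\Ge^{-1/3}/K$. In both cases $k/K\gtrsim\sqrt p$, so
\beq\label{krho}
k\rho\gtrsim\sqrt p\,\Ge^{-1/3}\ge1.
\eeq
Fix a nonzero real $\eta_0\in C_c^\infty(B_1)$, and put $\eta(x)=\eta_0((x-x_0)/\rho)$. Define
$$
u=\eta e^{ikx_1}\Gvf(y),\qquad v=i\eta e^{ikx_1}\psi(y),\qquad Z=(\p_yv,0,\dots,0,-\p_{x_1}v).
$$
Then $Z$ is divergence-free, $|\nabla u|^2=\eta^2\Ecal+|\nabla\eta|^2\Gvf^2$, and $\|\nabla u\|^2\gtrsim\rho^m$. By \eqref{system},
$$
X=(\chi_\GO-t)\nabla u-Z=(\chi_\GO-\chi_E)\nabla u+e^{ikx_1}(\Gg\Gvf\nabla\eta,\ i\psi\,\p_{x_1}\eta).
$$

Where $\chi_\GO\ne\chi_E$, the weight $w$ of Lemma \ref{lem:test} equals $|\Gg|$. There $w|\nabla u|^2\lesssim K$ by \eqref{pointwise} and \eqref{krho}. Also $\int(\Gg^2\Gvf^2+\psi^2)=p/k^2$ by \eqref{energy}. Hence \eqref{mismatch} and \eqref{krho} yield
$$
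\frac{\|\sqrt w\,X\|^2}{\|\nabla u\|^2}\lesssim K\Ge\rho+\frac p{(k\rho)^2}\lesssim\Ge^{2/3}.
$$
Lemma \ref{lem:test} completes the proof. \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec5}

Let $S_\eta=\{(x,y):|y|<1+\eta\cos(x/2)\}$ be the infinite corrugated strip. Put
$$
t(\xi)=\frac{1-e^{-2|\xi|}}2,\qquad k=\frac14,\qquad t_0=t(k)\in(0,1/4).
$$
The corrugation couples the waves of frequencies $k$ and $-k$, and opens a gap by the familiar mechanism of Bragg reflection.

\begin{prop}\label{prop:bragg}
If $\eta>0$ is sufficiently small, then $t_0\notin\Gs(T_{S_\eta})$.
\end{prop}

We first derive the theorem. Fix such an $\eta$. For $D\subset\Rbb^2$, let $\Acal_D=\chi_DP\chi_D$, acting on $L^2(D;\Cbb^2)$. By the polar decomposition of $\chi_DP$, the operators $\Acal_D$ and $T_D$ are unitarily equivalent on the orthogonal complements of their kernels. Thus $\Acal_{S_\eta}-t_0$ is invertible.

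By \cite[Theorem 7]{PP}, the essential NP spectrum of a $C^2$ curvilinear polygon with angles $\alpha_i$ is $\{|\Gl|\le\frac12\max_i|1-\alpha_i/\pi|\}$. All angles of $D_1$ are right angles and $1/2-t_0>1/4$. So $\Acal_{D_1}-t_0$ is Fredholm.

Let $\zeta(x)$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $x\le-2$ and $\zeta=1$ for $x\ge-1$. The commutator $[\Acal_{S_\eta},\zeta]$ is compact. In fact, its kernel is bounded by a constant times $|\zeta(x)-\zeta(x')|\,|z-z'|^{-2}$. The part with $|z-z'|<s$ has norm $O(s)$ by Schur's test, and the rest is Hilbert--Schmidt since the strip has bounded height.

Define
$$
\zeta_\pm(x)=\zeta(\pm x-4\pi j),\qquad\zeta_0=1-\zeta_+-\zeta_-,
$$
and let $G_\pm=D_1\pm(4\pi(j-1),0)$ and $G_0=S_\eta$. For $i\in\{-,0,+\}$ we have $\zeta_i\chi_{D_j}=\zeta_i\chi_{G_i}$. Hence, for $f\in L^2(D_j;\Cbb^2)$,
\beq\label{localize}
(\Acal_{G_i}-t_0)\zeta_if=\zeta_i(\Acal_{D_j}-t_0)f+\chi_{G_i}[\Acal_{S_\eta},\zeta_i]f.
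\eeq

There is $C_0$, independent of $j$, such that $\|\zeta_if\|\le C_0\|(\Acal_{G_i}-t_0)\zeta_if\|$ whenever $\zeta_if$ is orthogonal to the finite-dimensional kernel of $\Acal_{G_i}-t_0$. By the symmetries of $S_\eta$, the commutators with $\zeta_\pm$ are unitarily equivalent to the fixed compact operator $[\Acal_{S_\eta},\zeta]$. So there is a subspace, of codimension at most some $N$ independent of $j$, on which these orthogonality conditions hold and all three commutators have norm at most $1/(6C_0)$. On that subspace, summing \eqref{localize} gives
$$
\|f\|\le6C_0\|(\Acal_{D_j}-t_0)f\|.
$$

It follows that $T_{D_j}$ has at most $N$ spectral points in a fixed interval around $t_0$, which we may take inside $(0,1/4)$. Among $N+1$ disjoint open subintervals, one is free of spectrum for infinitely many $j$. By \eqref{spectra}, this proves the first assertion.

The two boundary points with $x=0$ show that $A(D_j)\ge j$. To estimate $V(D_j)$, let $z=(x_0,y_0)\in\p D_j$. The vertical sides and the parts of the long sides with $|x-x_0|\le1$ form a bounded number of convex arcs. Each contributes at most $2\pi$ to the variation of the argument about $z$. On the rest of the long sides, the derivative of this argument with respect to $x$ is bounded by $\eta|x-x_0|^{-1}+4|x-x_0|^{-2}$. Thus $V(D_j)\lesssim1+\eta\log j$, and the theorem follows.

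\medskip
\noindent{\sl Proof of Proposition \ref{prop:bragg}}.
Let $g(x)=\cos2kx$, and fix an odd real $b\in C_c^\infty(\Rbb)$ with $b(1)=1$. For small $\eta$, the map
\beq\label{Phi}
\Phi(x,y)=(x,\ y+\eta g(x)b(y))
\eeq
is a bi-Lipschitz diffeomorphism of the plane which takes the flat strip $S_0$ onto $S_\eta$. Put $\Gg=\chi_{S_0}-t_0$. Pulling back the form $\int(\chi_{S_\eta}-t_0)|\nabla u|^2$ by $\Phi$, we see that $T_{S_\eta}-t_0$ is invertible if and only if
$$
L:=P\Gg\,(\det D\Phi)\,D\Phi^{-1}D\Phi^{-T}=T_{S_0}-t_0+\eta P\Gg B+O(\eta^2)
$$
is invertible on $\Gcal$. Here the error is in operator norm, and
$$
B=\begin{pmatrix}gb'&-g'b\\-g'b&-gb'\end{pmatrix}.
$$

The Fourier transform in $x$ writes $\Gcal$ as the direct integral of the spaces $H^1(\Rbb)$ with squared norms $\int(\xi^2|\phi|^2+|\phi'|^2)$. In each fiber, $T_{S_0}$ equals $1$ on functions supported in $[-1,1]$ and $0$ on functions vanishing there. The orthogonal complement of these functions is spanned by the two profiles \eqref{explicit} with $k$ replaced by $|\xi|$. Their eigenvalues are $t(\xi)$ and $1-t(\xi)$.

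Fix a small $c\in(0,k)$, and let $\Pi$ be the projection onto the even profiles with $\big||\xi|-k\big|<c$. It commutes with $T_{S_0}$, and $T_{S_0}-t_0$ is invertible on $\ker\Pi$. The operator $P\Gg B$ shifts frequencies by $\pm2k$. Pairing the frequencies $k+s$ and $-k+s$, we find that, up to $O(\eta^2)$, the operator $\Pi L\Pi$ is the direct integral over $|s|<c$ of the matrices
$$
L(s)=\begin{pmatrix}t(k+s)-t_0&\eta\,\ol{\omega(s)}\\ \eta\,\omega(s)&t(k-s)-t_0\end{pmatrix},
$$
where $\omega$ is continuous.

We claim that $\omega(0)\ne0$. Let $\Gvf$ be the even profile at $k$, and let $u_\pm=e^{\pm ikx}\Gvf(y)$. For $y\ne\pm1$ we have $\Ecal'=4k^2\Gvf\Gvf'$. So the mean of $B\nabla u_+\cdot\nabla\ol{u_-}$ over a period in $x$ is
$$
-\tfrac12b'\Ecal-2k^2b\Gvf\Gvf'=-\tfrac12(b\Ecal)'.
$$
Multiplying by $\Gg$ and integrating over the three intervals, we obtain
$$
\omega(0)\int_\Rbb\Ecal=-(1-t_0)\Ecal(1-0)-t_0\Ecal(1+0)<0.
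$$

We may thus choose $c$ so that $|\omega|\gtrsim1$ on $(-c,c)$. The diagonal entries of $L(s)$ have opposite signs and are comparable to $|s|$. Hence $|\det L(s)|\gtrsim s^2+\eta^2$, while the entries of $L(s)$ are $O(|s|+\eta)$. So $L(s)^{-1}=O(1/\eta)$ uniformly in $s$.

The block of $L$ on $\ker\Pi$ has an inverse of norm $O(1)$, and the off-diagonal blocks are $O(\eta)$. The Schur complement on the range of $\Pi$ therefore differs from the direct integral of the $L(s)$ by $O(\eta^2)$. It is invertible for small $\eta$, and so is $L$. \qed

\section*{Discussions}

The domains $D_j$ are the images of rectangles under the single map \eqref{Phi}, whose bi-Lipschitz constant is $1+O(\eta)$. Every subsequence of these rectangles satisfies \eqref{fill}. Consequently, no condition invariant under bi-Lipschitz maps of the plane can characterize \eqref{fill} among all Lipschitz Jordan domains. Theorems \ref{thm:jordan} and \ref{thm:gap} determine how much oscillation of the boundary the condition on the Ahlfors constant can tolerate. They do not decide which of the more oscillatory families satisfy \eqref{fill}.

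In contrast with the rate in Theorem \ref{thm:convex}, we do not claim that the exponent $1/3$ in \eqref{jordan} and \eqref{flat} is optimal. Rectangles show that the exponent in \eqref{flat} cannot exceed $1$. For the domains $\GO_R$ of Theorem \ref{thm:flat}, Proposition \ref{prop:channel} gives the rate $1/R$ whenever $\GO$ is, over some ball, the region between two disjoint Lipschitz graphs.

For $n\ge3$, the thinness $\tau$ is not determined by the global proportions of the domain. The prism $\{0<x_1<R,\ 0<x_2<1,\ 0<y<x_1/R\}$ has the proportions of a prolate spheroid, whose NP spectrum is nonnegative (see \cite{AKLM}). Yet the horizontal disc of radius $1/2$ centered at $(1/2,1/2,0)$ shows that $\tau\le1/R$ for the prism. In the plane this cannot happen, by \eqref{aspect}, which we now prove.

Put $d=\diam\GO$. If $D$ is a diameter, then $D$ and its perpendicular chord span a quadrilateral, so $\ell(D)d/2\le|\GO|\le d\,\wid\GO$. Since $r(D)=d/2$, this gives the upper bound. Conversely, let $D=(-r,r)\times\{0\}\subset\ol\GO$, and let its chord be $\{0\}\times[-h_-,h_+]$. The supporting lines at the ends of the chord have slopes at most $h_\pm/r$ in absolute value. As $r\le d/2$, we obtain
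$$
\wid\GO\le\ell(D)\Big(1+\frac dr\Big)\le\frac{3d}2\,\frac{\ell(D)}r,
$$
which is the lower bound.

\end{document}
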